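\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Isoentangled Bases for Three Qubits and Two Qutrits}
\author{Claude}
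\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isoentangled basis for a pure state is an orthonormal basis whose members are all obtained from that state by local unitaries.
Pimpel, Renner and Tavakoli found numerical evidence that every state of three qubits and every state of two qutrits has such a basis.
We prove both statements in a stronger form.
After a local change of basis, every three-qubit state is unbiased to the GHZ basis, and every two-qutrit state is unbiased to the generalized Bell basis.
The first proof is topological, and the second gives a closed formula.

We also obtain isoentangled bases for all states in $\C^6\otimes\C^6$, for all bipartite states of Schmidt rank two, and for bipartite states with $k$ equal nonzero Schmidt coefficients whenever $k$ is odd or both dimensions are even.
\end{abstract}

\section{Introduction}

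In the isoentangled basis problem, several parties share a known pure state, and we ask whether they can turn it into every member of some orthonormal basis by acting separately on their own systems.
A state is a unit vector in $\mathcal H=\C^{d_1}\otimes\cdots\otimes\C^{d_n}$, and a local unitary is an operator $U_1\otimes\cdots\otimes U_n$ with each $U_j$ unitary.
Two states are locally equivalent if a local unitary maps one to the other.

\begin{definition}[Isoentangled Basis Problem]
~
\begin{itemize}
\item[] {\bf Input:} A state $\psi\in\mathcal H$, where $\dim\mathcal H=N$.
\item[] {\bf Output:} Local unitaries $g_1,\ldots,g_N$ such that $g_1\psi,\ldots,g_N\psi$ is an orthonormal basis.
\end{itemize}
\end{definition}

A solution lets the parties write $\log_2N$ classical bits onto $\psi$ by local operations, so that one joint measurement recovers them without error.
It also gives a complete measurement all of whose outcomes have the same entanglement as $\psi$.

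For two parties, we identify a state in $\C^m\otimes\C^n$ with its $m\times n$ matrix of coefficients.
Local unitaries act by $M\mapsto UMV$, and the Schmidt coefficients are the singular values of $M$.
The problem then asks for an orthonormal basis of $\C^{m\times n}$ whose members all have the same prescribed singular values.

\subsection{Previous Constructions}

The problem was introduced under the name of local encoding by Tanaka, Markham and Murao~\cite{TMM}, who solved it for several classes of states.
It was studied systematically by Pimpel, Renner and Tavakoli.

\begin{theorem}[\cite{PRT}]
For $d\in\{2,4,8\}$, every state in $\C^d\otimes\C^d$ has an isoentangled basis.
\end{theorem}

They also treated three-qubit states with real amplitudes.
Their numerical searches indicated that a basis exists for all states of three qubits and all states of two qutrits, and they left both cases unproved.
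For some four-qubit states their search found no basis.

A bipartite basis in which every vector has exactly $k$ nonzero Schmidt coefficients, all equal, is called a special entangled basis of Schmidt number $k$.
Guo, Du, Li and Wu~\cite{GDLW} raised the question of whether one exists for every $k\le\min(m,n)$.
Li and Wang~\cite{LW} constructed such bases from generalized weighing matrices.

\subsection{Unbiased States}

A state $\psi$ is \emph{unbiased} to an orthonormal basis $e_1,\ldots,e_N$ if $|\inner{e_i}{\psi}|^2=1/N$ for all $i$.
Suppose that the basis diagonalizes an abelian group of $N$ local unitaries, with each character occurring once.
Then the orbit of an unbiased state is an isoentangled basis (Lemma~\ref{l:orbit}).

We use two bases of this kind.
The GHZ basis of three qubits consists of
\[
\frac{\ket{s}\pm\ket{\bar s}}{\sqrt2}
\qquad\text{for } s\in E:=\{000,011,101,110\},
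\]
where $\bar s$ is the bitwise complement of $s$.
The generalized Bell basis of two qutrits consists of the nine normalized Weyl matrices, which are recalled in Section~\ref{s:prelim}.

\subsection{Contributions}

We settle the two cases left open numerically in~\cite{PRT} in the affirmative.
In each case one fixed group works for all states, once suitable local bases have been chosen.

\subsubsection*{Three Qubits}

\begin{theorem}[Three Qubits]\label{t:qubits}
Every state in $\C^2\otimes\C^2\otimes\C^2$ is locally equivalent to a state that is unbiased to the GHZ basis.
In particular, it has an isoentangled basis.
\end{theorem}

\subsubsection*{Two Qutrits}

\begin{theorem}[Two Qutrits]\label{t:qutrits}
Every state in $\C^3\otimes\C^3$ is locally equivalent to a state that is unbiased to the generalized Bell basis.
In particular, it has an isoentangled basis.
\end{theorem}

We do not decide whether every bipartite state has an isoentangled basis, nor whether every four-qubit state has one.

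\subsection{Applications and Extensions}

The two-qutrit construction can be doubled, and it supplies the odd block needed to tile a rectangle with two odd sides.

\begin{corollary}[Dimension Six]\label{c:six}
Every state in $\C^6\otimes\C^6$ has an isoentangled basis.
\end{corollary}

\begin{corollary}[Schmidt Rank Two]\label{c:rank-two}
For all $m,n\ge2$, every state of Schmidt rank at most two in $\C^m\otimes\C^n$ has an isoentangled basis.
\end{corollary}

Doubling and tiling can also be combined with a theorem of Benoist~\cite{Benoist} to answer a large part of the question in~\cite{GDLW}.

\begin{theorem}[Equal Schmidt Coefficients]\label{t:special}
Let $1\le k\le\min(m,n)$.
If $k$ is odd, or if $m$ and $n$ are both even, then $\C^m\otimes\C^n$ has a special entangled basis of Schmidt number $k$.
\end{theorem}

\subsection{Techniques}

\subsubsection{Comparisons with Previous Techniques}

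Kruszynska and Kraus~\cite{KK} studied the qubit states that can be made unbiased to the \emph{computational} basis, and observed that such states generate bases under local phase flips.
They also showed that the three-qubit $W$ state is not of this type.
The computational basis fails for two qutrits as well (Remark~\ref{r:computational}).
Our results show that both obstructions disappear when the reference basis is entangled.

The doubling step is the classical construction of a mate for a Golay complementary pair~\cite{Golay}.
The idea of placing weighing matrices along diagonals is from~\cite{GDLW,LW}.
The odd case of Theorem~\ref{t:special} is a direct combination of this idea with Benoist's theorem.

\subsubsection{Outline of the Proofs}

For three qubits, being unbiased amounts to seven real equations.
Three of them involve only the three local axes on the Bloch sphere, and say that the pairwise correlations along these axes vanish.
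Rotations about the axes solve three more.
The last equation says that a certain product $P$ of the eight amplitudes is real.

We find a solution by studying the set of uncorrelated axes.
If one axis can be turned freely while the other two stay fixed, then reversing it conjugates $P$, and the intermediate value theorem applies.
If this never happens, then the set consists of two copies of $\SO(3)$.
In that case an amplitude lifts to an odd function on the three-sphere, because the number of qubits is odd.
The Borsuk--Ulam theorem then gives a point where $P=0$.

For two qutrits, we restrict to matrices that commute with the reflection $t\mapsto-t$ of $\Z_3$.
They split into a scalar and a $2\times2$ block, and two real parameters suffice to prescribe all the singular values.

\subsection{Organization}

Section~\ref{s:prelim} contains the background.
Theorems~\ref{t:qubits} and~\ref{t:qutrits} are proved in Sections~\ref{s:qubits} and~\ref{s:qutrits}.
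The results in higher dimensions are in Section~\ref{s:applications}.

\section{Preliminaries}\label{s:prelim}

Inner products are conjugate linear in the first argument, and $\inner{A}{B}=\tr(A^*B)$ for matrices.

\subsection{Orbits of Unbiased States}

The following observation is standard.

\begin{lemma}\label{l:orbit}
Let $q\mapsto g_q$ be a representation of an abelian group $G$ of order $N=\dim\mathcal H$ by local unitaries.
Suppose that $\mathcal H$ has an orthonormal basis $(e_\chi)$, indexed by the characters of $G$, with $g_qe_\chi=\chi(q)e_\chi$.
If $\psi$ is unbiased to this basis, then $(g_q\psi)_{q\in G}$ is an orthonormal basis.
\end{lemma}
\begin{proof}
By orthogonality of characters,
$\inner{g_q\psi}{g_r\psi}=\frac1N\sum_\chi\chi(r-q)=\delta_{q,r}$.
\end{proof}

We apply the lemma in three settings.
\begin{enumerate}
\item Let $X,Y,Z$ be the Pauli matrices.
The GHZ basis diagonalizes the group generated by $Z\otimes Z\otimes I$, $I\otimes Z\otimes Z$ and $X\otimes X\otimes X$, and all eight characters occur.

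\item Let $\omega=e^{2\pi i/3}$.
For $p=(a,b)\in\Z_3^2$, the Weyl matrix $D_p$ is defined by
\[
D_p\ket{t}=\omega^{bt+2ab}\ket{t+a}\qquad\text{for } t\in\Z_3.
\]
These matrices satisfy $D_p^*=D_{-p}$ and $\inner{D_p}{D_{p'}}=3\delta_{p,p'}$.
For $q=(a',b')$, we have
\[
D_qD_pD_q^*=\chi_p(q)D_p\qquad\text{where } \chi_p(q)=\omega^{ab'-a'b}.
\]
So the generalized Bell basis $(D_p/\sqrt3)$ diagonalizes the action $M\mapsto D_qMD_q^*$, and all nine characters occur.

\item The matrix units of $\C^{m\times n}$ diagonalize the action of $\Z_m\times\Z_n$ that multiplies the rows and the columns by characters.
Here a state is unbiased when all entries of its matrix have the same modulus.
\end{enumerate}

\subsection{The Bloch Sphere}

For a unit vector $a=(a_x,a_y,a_z)\in S^2$, the matrix $\sigma_a=a_xX+a_yY+a_zZ$ has eigenvalues $\pm1$.
The group $\SU(2)$ is a three-sphere whose antipodal map is $g\mapsto-g$.

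\begin{fact}\label{f:cover}
The formula $g\sigma_ag^*=\sigma_{\pi(g)a}$ defines the universal covering $\pi:\SU(2)\to\SO(3)$, whose fibers are the pairs $\{g,-g\}$.
If $a$ is the third column of $\pi(g)$, then $g\ket0$ is a $(+1)$-eigenvector of $\sigma_a$.
\end{fact}

\begin{theorem}[Borsuk--Ulam, see~\cite{Matousek}]\label{t:BU}
If $l\le n$, then every continuous map $f:S^n\to\R^l$ with $f(-x)=-f(x)$ has a zero.
\end{theorem}

\section{Three Qubits}\label{s:qubits}

Fix a three-qubit state $\psi$ throughout this section.

\subsection{Overview}

Given axes $\mathbf a=(a_1,a_2,a_3)\in(S^2)^3$, choose unit eigenvectors $v_{j,0}$ and $v_{j,1}$ of $\sigma_{a_j}$ for the eigenvalues $+1$ and $-1$.
The amplitudes of $\psi$ in these local bases are
\[
\psi_s=\inner{v_{1,s_1}\otimes v_{2,s_2}\otimes v_{3,s_3}}{\psi}
\qquad\text{for } s\in\{0,1\}^3.
\]
The state $\sum_s\psi_s\ket s$ is locally equivalent to $\psi$.
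It is unbiased to the GHZ basis when $|\psi_s\pm\psi_{\bar s}|^2=1/4$ for both signs and all $s\in E$.
Equivalently,
\begin{equation}\label{e:unbiased}
|\psi_s|^2+|\psi_{\bar s}|^2=\frac14
\qquad\text{and}\qquad
\re\big(\overline{\psi_s}\,\psi_{\bar s}\big)=0
\qquad\text{for all } s\in E.
\end{equation}

\begin{definition}[Balanced Axes]
Read the indices of the qubits modulo $3$.
Let $T_j$ be the real $3\times3$ matrix for which $a^TT_jb$ is the expectation in the state $\psi$ of $\sigma_a$ on qubit $j$ times $\sigma_b$ on qubit $j+1$.
The set of balanced axes is
\[
\B=\big\{\mathbf a\in(S^2)^3:\ a_j^TT_ja_{j+1}=0\text{ for } j=1,2,3\big\}.
\]
\end{definition}

\begin{definition}[Phase Invariant]
For $\mathbf a\in(S^2)^3$, define
\[
P(\mathbf a)=\prod_{s\in E}\overline{\psi_s}\,\psi_{\bar s}.
\]
\end{definition}

In Section~\ref{ss:phase}, we reduce~\eqref{e:unbiased} to finding a point of $\B$ where $P$ is real.
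In Sections~\ref{ss:degenerate} and~\ref{ss:nondegenerate}, we find such a point in two complementary cases.

\subsection{Reducing to One Equation}\label{ss:phase}

\begin{lemma}\label{l:P}
The function $P$ is well defined and continuous on $(S^2)^3$.
Replacing one axis $a_j$ by $-a_j$ replaces $P$ by $\overline P$.
\end{lemma}
\begin{proof}
The product contains the conjugates of the four amplitudes of even parity, and the four amplitudes of odd parity.
Each eigenvector $v_{j,i}$ occurs in two amplitudes of each parity.
Hence $P$ does not depend on the phase of $v_{j,i}$.
The eigenvectors can be chosen continuously near any given axis, so $P$ is continuous.
Reversing $a_j$ exchanges $v_{j,0}$ and $v_{j,1}$.
This exchanges the even and odd amplitudes, and so conjugates $P$.
\end{proof}

\begin{lemma}\label{l:phases}
If $\mathbf a\in\B$ and $P(\mathbf a)\in\R$, then the eigenvectors can be chosen so that~\eqref{e:unbiased} holds.
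\end{lemma}
\begin{proof}
Let $\mu_s=|\psi_s|^2+|\psi_{\bar s}|^2$, which is a probability distribution on the group $E\cong\Z_2^2$.
For $j=1,2,3$,
\[
\sum_{s\in E}(-1)^{s_j+s_{j+1}}\mu_s=a_j^TT_ja_{j+1}=0.
\]
These are the three nontrivial Fourier coefficients of $\mu$, so $\mu_s=1/4$ for all $s\in E$.
This is the first half of~\eqref{e:unbiased}.

Let $w_s=\overline{\psi_s}\,\psi_{\bar s}$.
If we multiply each $v_{j,1}$ by $e^{-i\theta_j}$, then $w_s$ is multiplied by $e^{i\ell_s}$, where
\[
\ell_s=\sum_{j=1}^3(-1)^{s_j}\theta_j.
\]
The functions $s\mapsto(-1)^{s_j}$ are again the nontrivial characters of $E$.
Hence $(\ell_s)_{s\in E}$ ranges over all real vectors with sum zero, and any three of its entries can be prescribed.

If some $w_s$ is zero, we choose the phases so that the other three lie in $i\R$, and we are done.
Otherwise, we put any three of them in $i\R\setminus\{0\}$.
Their product then lies in $i\R\setminus\{0\}$.
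Since $\prod_sw_s=P(\mathbf a)$ is real, the fourth lies in $i\R$ as well.
\end{proof}

To describe $\B$, let
\[
F_j=\{(a_j,a_{j+1})\in S^2\times S^2:\ a_j^TT_ja_{j+1}=0\}.
\]
A unit vector $a_{j+2}$ completes a pair in $F_j$ to a point of $\B$ exactly when it is perpendicular to the two vectors
\begin{equation}\label{e:normals}
T_{j+1}^Ta_{j+1}\qquad\text{and}\qquad T_{j+2}\,a_j.
\end{equation}

\begin{definition}[Degenerate State]
The state $\psi$ is degenerate if, for some $j$ and some pair in $F_j$, the two vectors in~\eqref{e:normals} are linearly dependent.
\end{definition}

\subsection{The Degenerate Case}\label{ss:degenerate}

\begin{proposition}\label{p:degenerate}
If $\psi$ is degenerate, then $P$ is real at some point of $\B$.
\end{proposition}
\begin{proof}
Fix a pair $(a_j,a_{j+1})\in F_j$ for which the vectors in~\eqref{e:normals} are dependent.
There is a great circle perpendicular to both of them, and every $a_{j+2}$ on this circle completes the pair to a point of $\B$.
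By Lemma~\ref{l:P}, the continuous function $\im P$ takes opposite values at antipodal points of the circle.
It therefore vanishes somewhere on the circle.
\end{proof}

\subsection{The Nondegenerate Case}\label{ss:nondegenerate}

We first identify a component of $\B$ with $\SO(3)$ in three ways, one for each qubit.

\begin{lemma}\label{l:frames}
Suppose that $\psi$ is not degenerate.
Then there are a connected component $\B_0$ of $\B$ and homeomorphisms $R_1,R_2,R_3:\B_0\to\SO(3)$ such that the third column of $R_j(\mathbf a)$ is $a_j$.
\end{lemma}
\begin{proof}
First, each of the three correlation matrices is invertible.
Otherwise $T_{j+2}a_j=0$ for some $j$ and some unit vector $a_j$.
Taking a unit vector $a_{j+1}\perp T_j^Ta_j$ would then give a pair in $F_j$ for which one of the vectors in~\eqref{e:normals} is zero.

Next, each $F_j$ is homeomorphic to $\SO(3)$.
For $(a_j,a_{j+1})\in F_j$, the unit vector
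\[
u=\frac{T_ja_{j+1}}{\norm{T_ja_{j+1}}}
\]
is perpendicular to $a_j$.
We send the pair to the rotation with columns $u$, $a_j\times u$ and $a_j$.
This map is continuous.
It has a continuous inverse, which recovers $a_j$ from the third column and $a_{j+1}=T_j^{-1}u/\norm{T_j^{-1}u}$ from the first.

Finally, the normalized cross product of the vectors in~\eqref{e:normals} is a continuous map $\nu_j:F_j\to S^2$.
For every $j$, the set $\B$ is the disjoint union of the two graphs
\[
a_{j+2}=\nu_j(a_j,a_{j+1})
\qquad\text{and}\qquad
a_{j+2}=-\nu_j(a_j,a_{j+1}).
\]
These graphs are compact and connected, so they are exactly the connected components of $\B$.
Thus a fixed component $\B_0$ projects homeomorphically onto $F_j$ for each of the three values of $j$.
Composing with the map $F_j\to\SO(3)$ gives $R_j$.
\end{proof}

\begin{proposition}\label{p:nondegenerate}
If $\psi$ is not degenerate, then $P$ vanishes at some point of $\B$.
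\end{proposition}
\begin{proof}
Let $\Phi=R_1^{-1}\circ\pi:\SU(2)\to\B_0$.
By Lemma~\ref{l:frames}, each map $R_j\circ\Phi$ is a universal covering of $\SO(3)$.
By uniqueness of the universal covering, there is a homeomorphism $h_j:\SU(2)\to\SU(2)$ with
\[
\pi\circ h_j=R_j\circ\Phi.
\]
As $\Phi(-g)=\Phi(g)$, we have $h_j(-g)=\pm h_j(g)$.
The plus sign is excluded because $h_j$ is injective, so $h_j(-g)=-h_j(g)$.

Define the continuous function $f:\SU(2)\to\C$ by
\[
f(g)=\big\langle h_1(g)\ket0\otimes h_2(g)\ket0\otimes h_3(g)\ket0,\ \psi\big\rangle.
\]
Then $f(-g)=(-1)^3f(g)=-f(g)$.
By Theorem~\ref{t:BU}, there is a point $g$ with $f(g)=0$.
Let $\mathbf a=\Phi(g)\in\B$.
By Fact~\ref{f:cover}, the vector $h_j(g)\ket0$ is a $(+1)$-eigenvector of $\sigma_{a_j}$.
Hence $\psi_{000}=0$ for the axes $\mathbf a$, and so $P(\mathbf a)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:qubits}}

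By Propositions~\ref{p:degenerate} and~\ref{p:nondegenerate}, there is always a point of $\B$ where $P$ is real.
Lemma~\ref{l:phases} then gives local bases in which~\eqref{e:unbiased} holds.
So $\psi$ is locally equivalent to a state that is unbiased to the GHZ basis.
By Lemma~\ref{l:orbit}, the eight images of this state form an isoentangled basis for $\psi$.
\qed

\section{Two Qutrits}\label{s:qutrits}

A matrix $M=\sum_pc_pD_p$ with $|c_p|=1$ for all $p$ has $\norm M_F^2=27$, and $M/\sqrt{27}$ is unbiased to the generalized Bell basis.
We show that matrices of this form attain every triple of singular values with this normalization.

\subsection{Splitting the Matrix}

The nonzero elements of $\Z_3^2$ form four pairs $\{p,-p\}$, and we use one coefficient for each pair.

\begin{lemma}\label{l:split}
For complex numbers $c,c_0,c_1,c_2$, let
\[
M=I+c\,\big(D_{(0,1)}+D_{(0,-1)}\big)+\sum_{b=0}^2c_b\,\big(D_{(1,b)}+D_{(-1,-b)}\big).
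\]
Write $s=c+c_0+c_1+c_2$ and $\tau=c^2+c_0^2+c_1^2+c_2^2$.
Then $M$ is unitarily similar to the direct sum of the scalar $1-s$ and a $2\times2$ matrix $M_+$ with
\[
\det M_+=1+s+s^2-3\tau.
\]
\end{lemma}
\begin{proof}
Let $\gamma_j=\sum_{b=0}^2c_b\omega^{jb}$.
By the definition of the Weyl matrices,
\[
M=\begin{pmatrix}
1+2c&\gamma_1&\gamma_1\\
\gamma_2&1-c&\gamma_0\\
\gamma_2&\gamma_0&1-c
\end{pmatrix}.
\]
The vector $(\ket1-\ket2)/\sqrt2$ is an eigenvector with eigenvalue $1-c-\gamma_0=1-s$.
Its orthogonal complement is invariant.
In the basis $\ket0,(\ket1+\ket2)/\sqrt2$ of this complement, $M$ acts as
\[
M_+=\begin{pmatrix}
1+2c&\sqrt2\,\gamma_1\\
\sqrt2\,\gamma_2&1-c+\gamma_0
\end{pmatrix}.
\]
Since $\omega+\omega^2=-1$, we have $2\gamma_1\gamma_2=3\sum_bc_b^2-\gamma_0^2$.
Therefore
\[
\det M_+
=1+c+\gamma_0+2c\gamma_0-2c^2+\gamma_0^2-3\sum_bc_b^2
=1+s+s^2-3\tau.\qedhere
\]
\end{proof}

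\subsection{Prescribing the Singular Values}

\begin{proposition}\label{p:qutrit}
Let $\sigma_1\ge\sigma_2\ge\sigma_3\ge0$ satisfy $\sigma_1^2+\sigma_2^2+\sigma_3^2=27$.
Then there is a matrix $\sum_pc_pD_p$ with these singular values such that $|c_p|=1$ and $c_{-p}=c_p$ for all $p$.
\end{proposition}
\begin{proof}
Set
\[
s=1-\sigma_3\qquad\text{and}\qquad t=\frac{\sigma_1-\sigma_2}{\sqrt3}.
\]
We claim that $|s|+t\le4$.
Note that $\sigma_1\le3\sqrt3$ and $\sigma_3\le3$.
If $\sigma_3\le1$, then $|s|\le1$ and $t\le3$.
If $\sigma_3>1$, then
\[
|s|+t\le\sigma_3-1+\frac{3\sqrt3-\sigma_3}{\sqrt3}
\le2+3\Big(1-\frac1{\sqrt3}\Big)<4.
\]
By the claim, there are real numbers $\theta$ and $\phi$ with
\[
\cos\theta=\frac{s+t}4\qquad\text{and}\qquad\cos\phi=\frac{s-t}4.
\]

Apply Lemma~\ref{l:split} with $(c,c_0,c_1,c_2)=(e^{i\theta},e^{-i\theta},e^{i\phi},e^{-i\phi})$.
These coefficients have sum $s$, and the sum of their squares is
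\[
\tau=4\cos^2\theta+4\cos^2\phi-4=\frac{s^2+t^2}2-4.
\]
The scalar block is $1-s=\sigma_3$, so
\[
\norm{M_+}_F^2=27-\sigma_3^2=\sigma_1^2+\sigma_2^2.
\]
Moreover,
\[
\det M_+=\frac{27-(1-s)^2-3t^2}2
=\frac{\sigma_1^2+\sigma_2^2-(\sigma_1-\sigma_2)^2}2
=\sigma_1\sigma_2.
\]
The Frobenius norm and the modulus of the determinant determine the singular values of a $2\times2$ matrix.
Hence those of $M_+$ are $\sigma_1$ and $\sigma_2$.
\end{proof}

Matrices with the same singular values are locally equivalent.
So Proposition~\ref{p:qutrit} and Lemma~\ref{l:orbit} prove Theorem~\ref{t:qutrits}.

\begin{remark}\label{r:computational}
The generalized Bell basis cannot be replaced by the computational basis.
Suppose that a $3\times3$ matrix $M$ with unimodular entries had singular values $(\sigma,\sigma,0)$.
Then $MM^*=\frac92(I-xx^*)$ for a unit vector $x$, and comparing diagonals gives $|x_i|^2=1/3$.
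After changing the phases of the rows, every column of $M$ has sum zero.
Each column is then proportional to $(1,\omega,\omega^2)$ or to $(1,\omega^2,\omega)$.
These two vectors are orthogonal, so the eigenvalues of $MM^*$ are integers, which is a contradiction.
\end{remark}

\section{Applications in Higher Dimensions}\label{s:applications}

\subsection{Dimension Six}

\begin{proof}[Proof of Corollary~\ref{c:six}]
Split the six Schmidt coefficients into two triples, with Euclidean norms $\alpha$ and $\beta$.
Then $\alpha^2+\beta^2=1$.
By Proposition~\ref{p:qutrit}, the triples are the singular values of $\alpha A$ and $\beta B$, where
\[
A=\frac1{\sqrt{27}}\sum_pa_pD_p,\qquad
B=\frac1{\sqrt{27}}\sum_pb_pD_p,
\]
and the coefficients are unimodular with $a_{-p}=a_p$ and $b_{-p}=b_p$.
Because of this symmetry, $A^*$ and $B^*$ have coefficients $\overline{a_p}$ and $\overline{b_p}$.

Let $A_q=D_qAD_q^*$ and $B_q=D_qBD_q^*$.
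By Lemma~\ref{l:orbit}, the families $(A_q)$ and $(B_q)$ are orthonormal, and so are the families of their adjoints.
In addition,
\begin{equation}\label{e:mate}
\inner{A_q}{B_r}=\frac19\sum_p\overline{a_p}\,b_p\,\chi_p(r-q)=\inner{B_q^*}{A_r^*}.
\end{equation}
For $q\in\Z_3^2$, define
\[
V_q=\begin{pmatrix}\alpha A_q&0\\0&\beta B_q^*\end{pmatrix}
\qquad\text{and}\qquad
W_q=\begin{pmatrix}\beta B_q&0\\0&-\alpha A_q^*\end{pmatrix}.
\]
All of these matrices have the prescribed singular values.
Each of the two families is orthonormal, and $\inner{V_q}{W_r}=0$ by~\eqref{e:mate}.
They therefore form an orthonormal basis of the $18$-dimensional space of block diagonal matrices.
Exchanging the two block columns gives the remaining $18$ basis vectors.
\end{proof}

\subsection{Schmidt Rank Two}

\begin{proof}[Proof of Corollary~\ref{c:rank-two}]
Write the squared Schmidt coefficients as $(1\pm\delta)/2$ with $0\le\delta\le1$.

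First, we treat a $2\times l$ rectangle with $l\ge2$.
By moving the $l$-th roots of unity continuously to $1$ along the unit circle, we find unimodular numbers $z_1,\ldots,z_l$ with $|\sum_jz_j|=\delta l$.
The matrix
\[
\frac1{\sqrt{2l}}\begin{pmatrix}1&\cdots&1\\z_1&\cdots&z_l\end{pmatrix}
\]
has squared singular values $(1\pm\delta)/2$, and its entries have equal modulus.
Lemma~\ref{l:orbit} gives a basis for this rectangle, and transposition gives one for an $l\times2$ rectangle.

If $m$ or $n$ is even, then rectangles of these two shapes tile the $m\times n$ array.
If both are odd, we use Theorem~\ref{t:qutrits} on a $3\times3$ corner.
What remains is a $3\times(n-3)$ rectangle and an $(m-3)\times n$ rectangle, each of which is empty or has an even side.
Matrices supported on different tiles are orthogonal, so the union of the bases is the required basis.
\end{proof}

\subsection{Equal Schmidt Coefficients}

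We use the following theorem; see also the exposition by Fallon and Iverson~\cite{FI}.
Here $\hat h(u)=\sum_th(t)e^{-2\pi itu/r}$.

\begin{theorem}[Benoist~\cite{Benoist}]\label{t:Benoist}
For every odd $r\ge3$, there is a function $h:\Z_r\to\C$ with $h(0)=\hat h(0)=0$ such that $|h|=1$ and $|\hat h|=\sqrt r$ at all nonzero points.
\end{theorem}

By Fourier inversion, such a function satisfies
\begin{equation}\label{e:autocorrelation}
\sum_th(t)=0
\qquad\text{and}\qquad
\sum_t\overline{h(t)}\,h(t+s)=-1\quad\text{for } s\ne0.
\end{equation}
A conference matrix is a square matrix with zero diagonal, unimodular entries elsewhere, and orthogonal rows.
As noted in~\cite{FI}, it follows from~\eqref{e:autocorrelation} that
\[
\begin{pmatrix}0&\mathbf 1^T\\ \mathbf 1&\big(h(s-t)\big)_{s,t}\end{pmatrix}
\]
is a conference matrix of order $r+1$.
Order two is trivial, so conference matrices exist in every even order.

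\subsubsection{Tiling by Partial Diagonals}

A partial diagonal of a rectangular array is a set of cells that lie in distinct rows and distinct columns.

\begin{lemma}\label{l:tiling}
If $1\le k\le m\le n$, then the $m\times n$ array can be partitioned into partial diagonals of sizes $k$ and $k+1$.
\end{lemma}
\begin{proof}
For $0\le a<n$, consider the wrapped diagonal consisting of the cells $(i,\,i+a\bmod n)$ with $0\le i<m$.
If $m\le k+1$, then these diagonals form the required partition.

Suppose that $m\ge k+2$, and list the cells in increasing order of $am+i$.
We claim that any run of at most $m-1$ consecutive cells is a partial diagonal.
Its rows are clearly distinct, and so are its columns if it stays on one wrapped diagonal.
Otherwise, it starts in some row $i_0$ of diagonal $a$ and ends in a row $i_1\le i_0-2$ of diagonal $a+1$.
Its columns are then
\[
a+i_0,\ldots,a+m-1\qquad\text{and}\qquad a+1,\ldots,a+1+i_1,
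\]
which are distinct modulo $n$.

Now write $mn=uk+v$ with $0\le v<k$.
Since $u\ge k>v$, we can cut the list into $v$ runs of length $k+1$ and $u-v$ runs of length $k$.
\end{proof}

\subsubsection{Vector-Valued Entries}

For even $k$, we avoid conference matrices of odd order by allowing entries in $\C^2$.

\begin{lemma}\label{l:vector}
Let $q\ge1$ and $r\in\{q,q+1\}$.
Then $(\C^2)^r$ has an orthogonal basis in which each vector has $q$ entries of norm one and all other entries zero.
\end{lemma}
\begin{proof}
If $r=q$, tensor the rows of a Fourier matrix with the standard basis of $\C^2$.
If $r=q+1$ is even, do the same with a conference matrix.

Suppose that $r=q+1$ is odd, and take $h$ from Theorem~\ref{t:Benoist}.
Let $x(t)=\sqrt{1-1/q}\;h(t)$.
Let $y(0)=0$, and let $y(t)=1/\sqrt q$ for $t\ne0$.
By~\eqref{e:autocorrelation}, for every $s\ne0$,
\begin{equation}\label{e:complementary}
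\sum_t\Big(\overline{x(t)}\,x(t+s)+\overline{y(t)}\,y(t+s)\Big)
=-\Big(1-\frac1q\Big)+\frac{r-2}q=0.
\end{equation}
For $s\in\Z_r$, define $u_s,v_s\in(\C^2)^r$ by
\[
u_s(t)=\big(x(t-s),\ y(t-s)\big)
\qquad\text{and}\qquad
v_s(t)=\big(\,\overline{y(s-t)},\ -\overline{x(s-t)}\,\big).
\]
Their entries vanish at $t=s$ and have norm one elsewhere.
Each of the two families is orthogonal by~\eqref{e:complementary}.
Since convolution is commutative,
\[
\inner{v_s}{u_{s'}}=(y*x)(s-s')-(x*y)(s-s')=0.
\]
So these $2r$ vectors form the required basis.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:special}}

We may assume that $m\le n$.
It suffices to find $mn$ orthogonal matrices, each with $k$ singular values equal to one and the others zero.

Suppose first that $k$ is odd, and partition the array by Lemma~\ref{l:tiling}.
On a partial diagonal of size $k$, form one matrix from each row of the Fourier matrix of order $k$.
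On a partial diagonal of size $k+1$, use the rows of a conference matrix of the even order $k+1$.
This gives $mn$ orthogonal matrices.
Each has exactly $k$ nonzero entries, which are unimodular and lie in distinct rows and columns.

In the remaining case $k=2q$, and $m$ and $n$ are even.
We view the array as an $(m/2)\times(n/2)$ array of $2\times2$ blocks, and partition it into partial diagonals of sizes $q$ and $q+1$.
For $w=(x,y)\in\C^2$, let
\[
Q(w)=\begin{pmatrix}x&y\\-\overline y&\overline x\end{pmatrix}.
\]
Then
\[
Q(w)^*Q(w)=\norm w^2I
\qquad\text{and}\qquad
\inner{Q(w)}{Q(w')}=2\re\inner w{w'}.
\]

On a partial diagonal with $r$ blocks, take the $2r$ vectors of Lemma~\ref{l:vector} together with their multiples by $i$.
These $4r$ vectors are orthogonal for the real part of the inner product.
Applying $Q$ to each entry therefore gives $4r$ orthogonal matrices supported on these blocks.
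Each of them consists of $q$ unitary blocks in distinct block rows and block columns, so it has $k$ singular values equal to one and the others zero.
Taking all the partial diagonals together gives $mn$ such matrices.
\qed

\end{document}
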